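\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\sB}{\mathscr B}
\newcommand{\cS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widetilde h}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\lc}{\lesssim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Haar frame characterizations]
{A short proof of the Haar frame characterizations of Besov and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garrig\'os, Seeger and Ullrich proved that doubly oversampled Haar coefficients characterize $F^s_{p,q}(\R)$ for $\max\{1/p,1/q\}-1<s<1$ and $B^s_{p,q}(\R)$ for $1/p-1<s<1$. We give a short proof in the full range of parameters. Spline wavelets and the theory of Haar series in these spaces are replaced by piecewise linear interpolation of a primitive. Both halves of the norm equivalence then follow from pointwise inequalities with the same kernel, together with the maximal inequalities of Peetre and Fefferman--Stein. The method also gives the frame characterizations of $W^1_p$ and $BV$, and shows that for continuous functions and sufficiently large $s$ the shifted coefficients can be omitted.
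\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The purpose of this note is to give an elementary proof of a theorem of Garrig\'os, Seeger and Ullrich \cite{GSU23}. It describes the Triebel--Lizorkin and Besov spaces on $\R$ by the size of Haar coefficients taken on two interlaced grids.

Put $h=\one_{[0,1/2)}-\one_{[1/2,1)}$. For $j\ge0$ and $\mu,\nu\in\Z$ let
\[
I_{j,\mu}=[2^{-j}\mu,2^{-j}(\mu+1)),\qquad
\wh_{j,\nu}(x)=h(2^jx-\tfrac\nu2),\qquad h_{j,\mu}=\wh_{j,2\mu},
\]
and let $I_{-1,\mu}=[\mu,\mu+1)$. The functions $h_{j,\mu}$ and $\one_{I_{-1,\mu}}$ form the Haar system. Its coefficients characterize $F^s_{p,q}$ when
\[
\max\{1/p,1/q\}-1<s<\min\{1/p,1/q,1\},
\]
see \cite{Tr10}, and \cite{SU17} for the sharpness of the conditions involving $q$. The discovery in \cite{GSU23} is that the upper bound improves to $s<1$ once the functions $\wh_{j,\nu}$ with odd $\nu$ are added.

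\subsection{The frame characterizations}
As in \cite{GSU23}, the ambient space is $\sB=B^{-1}_{\infty,1}(\R)$. Its elements can be integrated over bounded intervals, see \S\ref{sec:prim}. For $f\in\sB$ set
\begin{align*}
\fc_{j,\mu}(f)&=2^j|\inn f{\wh_{j,2\mu}}|+2^j|\inn f{\wh_{j,2\mu+1}}|,\qquad j\ge0,\\
\fc_{-1,\mu}(f)&=|\inn f{\one_{I_{-1,\mu}}}|,
\end{align*}
and collect the coefficients of each level in a step function,
\[
c_j=\sum_{\mu\in\Z}\fc_{j,\mu}(f)\one_{I_{j,\mu}},\qquad j\ge-1 .
\]
Thus $\|c_j\|_p\approx 2^{-j/p}(\sum_\mu\fc_{j,\mu}(f)^p)^{1/p}$. The following statements are Theorems 1.2 and 1.3 of \cite{GSU23}. Sums become suprema when an exponent is infinite.

\begin{theorem}\label{thm:F}
Suppose that $\frac12<p<\infty$, $\frac12<q\le\infty$ and $\max\{\frac1p,\frac1q\}-1<s<1$. Then $F^s_{p,q}(\R)\subset\sB$, and for every $f\in\sB$
\[
\|f\|_{F^s_{p,q}}\approx\Big\|\Big(\sum_{j\ge-1}(2^{js}c_j)^q\Big)^{1/q}\Big\|_p .
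\]
In particular $f\in F^s_{p,q}$ if and only if the right side is finite.
\end{theorem}

\begin{theorem}\label{thm:B}
Suppose that $\frac12<p\le\infty$, $0<q\le\infty$ and $\frac1p-1<s<1$. Then $B^s_{p,q}(\R)\subset\sB$, and for every $f\in\sB$
\[
\|f\|_{B^s_{p,q}}\approx\Big(\sum_{j\ge-1}\big(2^{js}\|c_j\|_p\big)^q\Big)^{1/q}.
\]
In particular $f\in B^s_{p,q}$ if and only if the right side is finite.
\end{theorem}

The harder half of each theorem is the estimate of $f$ by its coefficients. In \cite{GSU23} the norm of $f$ is split into the norms of $f$ and $f'$ with smoothness $s-1$. The derivative is handled by the Chui--Wang wavelet characterization of Derevianko and Ullrich \cite{DU20}. The other term requires a synthesis theorem for Haar series and the uniqueness of Haar expansions in $\sB$, the latter being deduced from earlier bounds for dyadic averaging operators. The extension to Battle--Lemari\'e systems by A.~Haar \cite{Ha25} has the same outline.

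We use none of these results. Let $U$ be a primitive of $f$, let $P_kU$ be its piecewise linear interpolant with nodes in $2^{-k}\Z$, and let $\E_kf=(P_kU)'$ be the dyadic average of $f$. Then
\begin{equation}\label{eq:split}
f=\E_kf+(U-P_kU)' .
\end{equation}
The coefficients of level $k-1$ are, up to a factor $-2$, the jumps of $\E_kf$. The coefficients of levels $j\ge k$ control the error $U-P_kU$. Now the $k$-th Littlewood--Paley kernel, $k\ge1$, is a difference with step $2^{-k}$, so it sees only the jumps of the first term in \eqref{eq:split}. It also absorbs the derivative in the second term. This bounds the $k$-th Littlewood--Paley piece of $f$ pointwise by the functions $c_j$, $j\ge k-1$. One argument covers both scales of spaces and all admissible $s,p,q$.

Several ideas here come from earlier work. The estimate for $U-P_kU$ is the classical Faber--Schauder expansion. Its relation to the Haar expansion of $U'$ is used systematically by Triebel \cite[Ch.~3]{Tr10}, and Besov norms were described by differences on dyadic grids by Kamont \cite{Ka97}. Differences of neighboring averages characterize homogeneous Triebel--Lizorkin spaces with $0<s<1$ in the work of Bonk, Saksman and Soto \cite{BSS18}. A Haar frame characterization of H\"older spaces is due to Jaffard and Krim \cite{JK21}. For Besov spaces with $1/p\le s<1$, a direct route through piecewise constant approximation is indicated in \cite[Remark 4.10]{GSU23}. Finally, our proof of the easier half is the argument of \cite[Proposition 4.1]{GSU23}, in the form customary for Faber coefficients (cf.\ \cite[\S3]{BSU22}). Our contribution is the direct proof of the harder half, Proposition \ref{prop:lower}.

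\subsection{Two further applications}
The same tools give short proofs of two more results of \cite{GSU23}. The first is their Theorem 1.4. Write $V_p=W^1_p(\R)$ for $1<p\le\infty$ and $V_1=BV(\R)$. The norm is $\|f\|_p+\|f'\|_p$, where for $p=1$ the last term means the total variation of the measure $f'$.

\begin{theorem}\label{thm:W}
If $1\le p\le\infty$ and $f\in\sB$, then $\|f\|_{V_p}\approx\sup_{j\ge-1}2^j\|c_j\|_p$.
\end{theorem}

The second involves only the ordinary Haar coefficients. Let $b_{-1}=c_{-1}$ and
\[
b_j=\sum_{\mu\in\Z}2^j|\inn f{h_{j,\mu}}|\,\one_{I_{j,\mu}},\qquad j\ge0 .
\]

\begin{theorem}\label{thm:cont}
Let $f\in\sB$ be a continuous function. Then $c_j$ may be replaced by $b_j$ in Theorem \ref{thm:F} if $s>\max\{1/p,1/q\}$, in Theorem \ref{thm:B} if $s>1/p$, and in Theorem \ref{thm:W} if $p>1$.
\end{theorem}

In these ranges the spaces consist of continuous functions. Hence Theorem \ref{thm:cont} contains the norm equivalences for $B^s_{p,q}$ and $W^1_p$ with the dyadic Besov norms in \cite[Theorems 1.6 and 1.8]{GSU23}, where precedents due to Golubov and Bo\v ckarev are discussed. The statement for $F^s_{p,q}$ bears on the question in \cite[\S1.7.2]{GSU23}; we do not claim that its range is optimal. The endpoint embeddings and counterexamples of that paper are not considered here.

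\subsection{Structure of the paper}
In \S\ref{sec:prelim} we fix notation and state the standard inequalities that we use. In \S\ref{sec:prim} we express the coefficients through a primitive. Theorems \ref{thm:F} and \ref{thm:B} are proved in \S\ref{sec:main}. The proofs of Theorems \ref{thm:W} and \ref{thm:cont}, in \S\ref{sec:W} and \S\ref{sec:cont}, are not needed for them.

\section{Preliminaries on function spaces and maximal functions}\label{sec:prelim}

\subsection{The spaces}
We write $\widehat\psi(\xi)=\int\psi(x)e^{-ix\xi}dx$ and $\psi_{(k)}=2^k\psi(2^k\cdot)$. Fix $\varphi_0\in\cS$ such that $\widehat\varphi_0$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\widehat\varphi(\xi)=\widehat\varphi_0(\xi)-\widehat\varphi_0(2\xi)$, which is supported in $\{1/2\le|\xi|\le2\}$, and let $\varphi_k=\varphi_{(k)}$ for $k\ge1$. For $f\in\cS'$ put $f_k=\varphi_k*f$ and $f_{-1}=0$, so that $f=\sum_kf_k$ in $\cS'$.

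To treat both scales together we define, for sequences of functions $u=(u_j)_{j\ge-1}$, a quasi-norm $\|u\|_X$ and a number $\theta$ by
\begin{align*}
\|u\|_X&=\Big\|\Big(\sum_j|2^{js}u_j|^q\Big)^{1/q}\Big\|_p,
&\theta&=\max\{\tfrac1p,\tfrac1q\} &&\text{($F$-case, $p<\infty$)},\\
\|u\|_X&=\Big(\sum_j\|2^{js}u_j\|_p^q\Big)^{1/q},
&\theta&=\tfrac1p &&\text{($B$-case)}.
\end{align*}
The quasi-norm of $f$ in $F^s_{p,q}$, respectively $B^s_{p,q}$, is $\|(f_k)\|_X$; see \cite[\S2.3.1]{Tr83}. In particular $\|f\|_\sB=\sum_k2^{-k}\|f_k\|_\infty$.

Nikol'skii's inequality $\|f_k\|_\infty\lc2^{k/p}\|f_k\|_p$ (\cite[\S1.3.2, \S1.4.1]{Tr83}) gives $\|f_k\|_\infty\lc2^{k(1/p-s)}\|(f_j)\|_X$. Therefore $F^s_{p,q}$ and $B^s_{p,q}$ are contained in $\sB$ if $s>1/p-1$, and consist of continuous functions if $s>1/p$.

\subsection{Maximal functions}
Let $M$ be the Hardy--Littlewood maximal operator. Fix $A>0$, on which the implicit constants may depend, and set
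\[
\fM_ju(x)=\sup_{y\in\R}\frac{|u(y)|}{(1+2^j|x-y|)^A},\qquad
\omega(x)=(1+|x|)^{-A-2}.
\]
Directly from the definition, for all integers $j,k$,
\begin{equation}\label{eq:point}
|u(y)|\le2^{A(j-k)_+}(1+2^k|x-y|)^A\,\fM_ju(x).
\end{equation}
Integration in $y$ gives
\begin{equation}\label{eq:conv}
\omega_{(k)}*|u|\lc2^{A(j-k)_+}\,\fM_ju .
\end{equation}
Every $\psi\in\cS$ satisfies $|\psi|\lc\omega$, and $\fM_ku(y)\le(1+2^k|x-y|)^A\fM_ku(x)$. So \eqref{eq:conv} with $j=k$ implies
\begin{equation}\label{eq:stable}
\fM_k(\psi_{(k)}*u)\lc\fM_ku .
\end{equation}

We shall use two classical results. \emph{Peetre's inequality} says that
\begin{equation}\label{eq:peetre}
\fM_ju\lc\big[M(|u|^{1/A})\big]^A
\end{equation}
if $u$ is bounded and $\widehat u$ is supported in $[-2^{j+1},2^{j+1}]$; see \cite{Pe75} or \cite[Theorem 1.3.1]{Tr83}. (The latter is stated for $u\in\cS$. Apply it to $u\,\varphi_0(\varepsilon\cdot)$, with $\varphi_0(0)\neq0$, and let $\varepsilon\to0$.) The \emph{Fefferman--Stein inequality} \cite{FS71} says that $(u_j)\mapsto(Mu_j)$ is bounded on $L_p(\ell_q)$ for $1<p<\infty$ and $1<q\le\infty$.

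Inequality \eqref{eq:peetre} holds as well if $u$ is constant on each $I_{j,\mu}$. Indeed, let $y\in I=I_{j,\mu}$ and let $J$ be the smallest interval containing $I$ and $x$. Then
\[
|u(y)|^{1/A}\le\frac1{|I|}\int_J|u|^{1/A}\le2(1+2^j|x-y|)\,M(|u|^{1/A})(x).
\]
Consequently the next lemma applies to both $(f_j)$ and $(c_j)$, for any $f\in\sB$.

\begin{lemma}\label{lem:sum}
Let $A>\theta$, and let $0\le\gamma_\ell\lc2^{\ell s-\varepsilon|\ell|}$ for all $\ell\in\Z$ and some $\varepsilon>0$. Suppose that $u_j$ satisfies \eqref{eq:peetre} for each $j\ge-1$, and that
\[
|v_k|\lc\sum_{j\ge-1}\gamma_{j-k}\,\fM_ju_j,\qquad k\ge-1 .
\]
Then $\|v\|_X\lc\|u\|_X$.
\end{lemma}

\begin{proof}
Let $w_j=[M(|u_j|^{1/A})]^A$, and $w_j=0$ for $j<-1$. We have $\|w\|_X\lc\|u\|_X$. In the $F$-case this is the Fefferman--Stein inequality with exponents $Ap,Aq>1$, and in the $B$-case it is the boundedness of $M$ on $L_{Ap}$. Moreover $\|(w_{k+\ell})_k\|_X\le2^{-\ell s}\|w\|_X$. Since $\|\cdot\|_X^\rho$ is subadditive for $\rho=\min\{1,p,q\}$,
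\[
\|v\|_X^\rho\lc\sum_{\ell\in\Z}(\gamma_\ell2^{-\ell s})^\rho\,\|w\|_X^\rho\lc\|u\|_X^\rho .\qedhere
\]
\end{proof}

\section{Haar coefficients and the primitive}\label{sec:prim}

Let $f\in\sB$. Choose $\eta,\zeta\in\cS$ with $\widehat\eta(\xi)=i\xi$ for $|\xi|\le2$ and $\widehat\zeta(\xi)=1/(i\xi)$ for $1/2\le|\xi|\le2$. Then $f_k'=2^k\eta_{(k)}*f_k$ for $k\ge0$, and $U_k=2^{-k}\zeta_{(k)}*f_k$ is a primitive of $f_k$ for $k\ge1$. By \eqref{eq:stable},
\begin{equation}\label{eq:bern}
\fM_k(f_k')\lc2^k\fM_kf_k\quad(k\ge0),\qquad
\fM_kU_k\lc2^{-k}\fM_kf_k\quad(k\ge1).
\end{equation}
Since $\sum_{k\ge1}\|U_k\|_\infty\lc\|f\|_\sB$, the function
\[
U(x)=\int_0^xf_0+\sum_{k\ge1}U_k(x)
\]
is continuous, $|U(x)-U(y)|\lc(1+|x-y|)\|f\|_\sB$, and $U'=f$ in $\cS'$. We define
\begin{equation}\label{eq:pair}
\inn f{\one_{[a,b)}}=U(b)-U(a)=\sum_{k\ge0}\int_a^bf_k ,
\end{equation}
and extend by linearity. This is a bounded functional on $\sB$, and it is the usual integral if $f$ is locally integrable. As $\sum_kf_k$ converges in $\sB$, there is only one such functional, so it agrees with the one in \cite[Proposition 1.1]{GSU23}.

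For $k\ge0$ let $P_kU$ be the function that equals $U$ on $2^{-k}\Z$ and is affine between consecutive nodes. Its derivative is
\[
\E_kf=\sum_{\mu\in\Z}2^k\inn f{\one_{I_{k,\mu}}}\one_{I_{k,\mu}} .
\]
The functions $\E_kf$ and $U-P_kU$ are bounded, and $|\E_0f|=c_{-1}$. By continuity of $U$, we have $P_kU\to U$ locally uniformly.

\begin{lemma}\label{lem:two}
For all $y\in\R$,
\begin{align}
|\E_kf(y+2^{-k})-\E_kf(y)|&\le2c_{k-1}(y),&&k\ge1,\label{eq:jump}\\
|U(y)-P_kU(y)|&\le\sum_{j\ge k}2^{-j}c_j(y),&&k\ge0.\label{eq:faber}
\end{align}
\end{lemma}

\begin{proof}
Let $y\in I_{k,\nu}$. Since $\wh_{k-1,\nu}=\one_{I_{k,\nu}}-\one_{I_{k,\nu+1}}$, the left side of \eqref{eq:jump} equals $2^k|\inn f{\wh_{k-1,\nu}}|$. As $y\in I_{k-1,\lfloor\nu/2\rfloor}$, this is at most $2c_{k-1}(y)$.

On $I_{j,\mu}=[a,b)$ the function $P_{j+1}U-P_jU$ is a tent that vanishes at the endpoints. Its value at the midpoint is
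\[
U\big(\tfrac{a+b}2\big)-\tfrac12\big(U(a)+U(b)\big)=\tfrac12\inn f{h_{j,\mu}} .
\]
Thus $|P_{j+1}U-P_jU|\le2^{-j}c_j$, and summation over $j\ge k$ gives \eqref{eq:faber}.
\end{proof}

\section{The frame inequalities: Proofs of Theorems \ref{thm:F} and \ref{thm:B}}\label{sec:main}

In this section $f\in\sB$ and $A>0$ are arbitrary, and
\begin{equation}\label{eq:gamma}
\gamma_\ell=\begin{cases}2^\ell,&\ell\le0,\\ 2^{(A-1)\ell},&\ell>0.\end{cases}
\end{equation}
We show that each of the sequences $(c_j)$, $(f_k)$ controls the other through this kernel.

\begin{proposition}\label{prop:upper}
For $j\ge-1$ we have $c_j\lc\sum_{k\ge0}\gamma_{k-j}\,\fM_kf_k$.
\end{proposition}

\begin{proof}
Let $x\in I_{j,\mu}$. Let $g$ be $\wh_{j,2\mu}$ or $\wh_{j,2\mu+1}$ if $j\ge0$, and $\one_{I_{-1,\mu}}$ if $j=-1$. Then $g$ is supported in $J=[x-2^{1-j},x+2^{1-j}]$, and \eqref{eq:point} gives, for any function $u$,
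\begin{equation}\label{eq:supJ}
\sup_J|u|\lc2^{A(k-j)_+}\fM_ku(x).
\end{equation}
By \eqref{eq:pair} it suffices to prove that $2^j|\int f_kg|\lc\gamma_{k-j}\fM_kf_k(x)$.

If $0\le k\le j$, we use $\int g=0$, the mean value theorem, \eqref{eq:supJ} and \eqref{eq:bern}:
\[
2^j\Big|\int f_kg\Big|\lc2^{-j}\sup_J|f_k'|\lc2^{k-j}\fM_kf_k(x).
\]
If $k>j$ and $k\ge1$, then $\int f_kg$ is a combination of at most three values of $U_k$ on $J$. Again by \eqref{eq:supJ} and \eqref{eq:bern},
\[
2^j\Big|\int f_kg\Big|\le4\cdot2^j\sup_J|U_k|\lc2^{(A-1)(k-j)}\fM_kf_k(x).
\]
The remaining case $j=-1$, $k=0$ follows from \eqref{eq:supJ} with $u=f_0$.
\end{proof}

\begin{proposition}\label{prop:lower}
For $k\ge0$ we have
\begin{equation}\label{eq:key}
|f_k|\lc\sum_{j\ge k-1}2^{k-j}\,\omega_{(k)}*c_j\lc\sum_{j\ge k-1}\gamma_{j-k}\,\fM_jc_j .
\end{equation}
\end{proposition}

\begin{proof}
Convolving \eqref{eq:split} with $\varphi_k$, we get
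\[
f_k=\varphi_k*\E_kf+\varphi_k'*(U-P_kU).
\]
Since $|\varphi_k'|\lc2^k\omega_{(k)}$, inequality \eqref{eq:faber} bounds the second term by a constant times $\sum_{j\ge k}2^{k-j}\omega_{(k)}*c_j$.

We claim that the first term is $O(\omega_{(k)}*c_{k-1})$. For $k=0$ this holds because $|\E_0f|=c_{-1}$. For $k\ge1$ note that $e^{i\xi}\ne1$ on the support of $\widehat\varphi$. So $\widehat\psi(\xi)=\widehat\varphi(\xi)/(e^{i\xi}-1)$ defines a Schwartz function with $\varphi=\psi(\cdot+1)-\psi$. Hence
\[
\varphi_k*\E_kf=\psi_{(k)}*\big(\E_kf(\cdot+2^{-k})-\E_kf\big),
\]
and the claim follows from \eqref{eq:jump}. This proves the first inequality in \eqref{eq:key}. The second follows from \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:F} and \ref{thm:B}]
In both theorems the hypothesis is $\theta-1<s<1$, and the inclusions in $\sB$ were noted in \S\ref{sec:prelim}. Choose $A$ with $\theta<A<s+1$. Then $\gamma_\ell2^{-\ell s}$ equals $2^{-(1-s)|\ell|}$ for $\ell\le0$ and $2^{-(s+1-A)\ell}$ for $\ell>0$, so Lemma \ref{lem:sum} applies. With Proposition \ref{prop:upper} it gives $\|(c_j)\|_X\lc\|(f_k)\|_X$. With Proposition \ref{prop:lower} it gives $\|(f_k)\|_X\lc\|(c_j)\|_X$. Both inequalities hold for every $f\in\sB$, with no assumption that their left sides are finite.
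\end{proof}

\begin{remark}
The inequality $\|(f_k)\|_X\lc\|(c_j)\|_X$ holds for all $s>\max\{\theta,1\}-2$, a range which contains that of \cite[Proposition 4.9]{GSU23}. To see this, take $\max\{\theta,1\}<A<s+2$ and fix $x$. For $j\ge k-1$ the function $G(y)=\omega(2^k(x-y))c_j(y)$ is comparable to a constant on each $I_{j,\mu}$. Since $\ell_{1/A}\subset\ell_1$,
\[
2^j\int G\lc\Big(2^j\int G^{1/A}\Big)^A\lc2^{A(j-k)}\big[M(c_j^{1/A})(x)\big]^A .
\]
The first inequality in \eqref{eq:key} now gives $|f_k|\lc\sum_{j\ge k-1}2^{(A-2)(j-k)}[M(c_j^{1/A})]^A$, and the proof of Lemma \ref{lem:sum} applies.
\end{remark}

\section{The endpoint $s=1$: Proof of Theorem \ref{thm:W}}\label{sec:W}

Put $N=\sup_{j\ge-1}2^j\|c_j\|_p$. Suppose first that $f\in V_p$. For $j\ge0$ and $\delta=2^{-j-1}$ we have
\[
\inn f{\wh_{j,\nu}}=\int_{I_{j+1,\nu}}\big(f(y)-f(y+\delta)\big)\,dy ,
\]
so that $c_j\le\E_j|f(\cdot+\delta)-f|$. Also $c_{-1}\le\E_0|f|$. Averaging is a contraction on $L_p$, and $\|f(\cdot+\delta)-f\|_p\le\delta\|f\|_{V_p}$. Therefore $N\lc\|f\|_{V_p}$.

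Conversely, let $N<\infty$. We have $|\E_0f|=c_{-1}$ and
\begin{equation}\label{eq:mart}
|\E_{j+1}f-\E_jf|=b_j\le c_j,\qquad j\ge0 .
\end{equation}
So $\E_kf$ converges in $L_p$ to a function of norm $O(N)$. This function is $f$, because $P_kU\to U$ locally uniformly. By \eqref{eq:jump}, the functions $g_k=2^k(\E_kf(\cdot+2^{-k})-\E_kf)$ satisfy $\|g_k\|_p\le4N$. For $\chi\in C_c^\infty$,
\[
\int g_k\chi=\int\E_kf\cdot2^k\big(\chi(\cdot-2^{-k})-\chi\big)\longrightarrow-\int f\chi' .
\]
Thus $|\inn{f'}\chi|\le4N\|\chi\|_{p'}$. By duality, $f'$ belongs to $L_p$ if $p>1$ and is a finite measure if $p=1$, with norm at most $4N$. \qed

\section{Omitting the shifted coefficients: Proof of Theorem \ref{thm:cont}}\label{sec:cont}

In each of the three cases $s>\theta$; for Theorem \ref{thm:W} we take the $B$-case with $s=1$ and $q=\infty$. Since $b_j\le c_j$, we only need to prove $\|(c_j)\|_X\lc\|(b_j)\|_X$. Choose $\theta<A<s$.

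Let $j\ge0$, $x\in I_{j,\mu}$ and $\nu\in\{2\mu,2\mu+1\}$, and put $z=2^{-j-1}(\nu+1)$. For $i>j$ let $d_i=\E_if(z+)-\E_if(z-)$. Then $|d_{j+1}|=2^{j+1}|\inn f{\wh_{j,\nu}}|$, and $d_i\to0$ because $f$ is continuous at $z$. As $|x-z|\le2^{-j}$, it follows from \eqref{eq:mart} and \eqref{eq:point} that
\[
|d_{i+1}-d_i|\le b_i(z+)+b_i(z-)\lc2^{A(i-j)}\fM_ib_i(x).
\]
Summing over $i>j$, and recalling that $c_{-1}=b_{-1}$, we obtain
\[
c_j\lc\sum_{i\ge j}2^{A(i-j)}\,\fM_ib_i,\qquad j\ge-1 .
\]
Since $A<s$, Lemma \ref{lem:sum} applies with the kernel equal to $2^{A\ell}$ for $\ell\ge0$ and to $0$ for $\ell<0$. \qed

\end{document}
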